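\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Median eigenvalues of graphs of given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Acharya, Jiang and Zhang conjectured that, for every real $d\ge2$, the median eigenvalues of a graph of average degree at most $d$ have absolute value at most $\sqrt{d-1}$. We show that this is false in general, and that a stronger statement holds for bipartite graphs. If $d\ge3$ is an integer, then the median eigenvalues of a bipartite graph of average degree at most $d$ lie in $[-\sqrt{d-2},\sqrt{d-2}\,]$, unless every component is the incidence graph of a projective plane of order $d-1$. If the average degree is at most $d-\ve$, then this interval contains a positive fraction of all eigenvalues. No bound on the maximum degree is needed. This answers the bipartite case of a question of Mohar whenever $d-1$ or $d-2$ is a prime power.
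\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$ with adjacency eigenvalues $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. Its \DEF{median eigenvalues} are $\lambda_h(G)$ and $\lambda_\ell(G)$, where $h=\lfloor\frac{n+1}{2}\rfloor$ and $\ell=\lceil\frac{n+1}{2}\rceil$. In H\"uckel theory they describe the highest occupied and the lowest unoccupied orbital of a molecule. This led Fowler and Pisanski \cite{FP} to study the \DEF{HL-index}
$$
   R(G)=\max\{|\lambda_h(G)|,|\lambda_\ell(G)|\}.
$$

Most of the known bounds on $R(G)$ involve the maximum degree. Mohar \cite{M16} proved that $R(G)\le1$ for every connected bipartite subcubic graph other than the Heawood graph, and that a positive fraction of the eigenvalues of such a graph lie in $[-1,1]$. Acharya, Jeter and Jiang \cite{AJJ} removed the assumption that $G$ is bipartite. For larger degrees there is the following result.

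\begin{theorem}[Mohar and Tayfeh-Rezaie \cite{MT}]
\label{thm:MT}
Let $G$ be a connected bipartite graph of maximum degree $d\ge3$. If $G$ is the incidence graph of a projective plane of order $d-1$, then $R(G)=\sqrt{d-1}$. Otherwise, $R(G)\le\sqrt{d-2}$.
\end{theorem}

Less is known when only the average degree is bounded. Let $R(d)$ and $\widehat R(d)$ be the suprema of $R(G)$ over the graphs of maximum degree at most $d$ and of average degree at most $d$, respectively. Mohar \cite{M15} proved that $\widehat R(d)\le\sqrt d$, and asked whether $R(d)=\widehat R(d)$ for every integer $d$. Acharya, Jiang and Zhang \cite{AJZ} showed that $R(d)\le\sqrt{d-1}$ for all integers $d\ge75$. They also obtained the bound $\lambda_\ell\ge-\sqrt{d-1}$ for average degree at most $d$ when $d-1$ is a perfect square, and they proposed the following.

\begin{conjecture}[\cite{AJZ}]
\label{conj:AJZ}
For every real $d\ge2$, every graph $G$ of average degree at most $d$ satisfies $R(G)\le\sqrt{d-1}$.
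\end{conjecture}

Chen, Wang and Zhang \cite{CWZ} recently proved the bound $\sqrt{d-2}$ for triangle-free graphs that have maximum degree at most $d$ and, in addition, small enough average degree (for $d=4$ their threshold is $20/9$).

Conjecture \ref{conj:AJZ} does not hold in general. An example on 26 vertices, given in the appendix, shows the following.

\begin{proposition}
\label{prop:false}
Conjecture \ref{conj:AJZ} fails for every $d$ with $\frac{63}{13}\le d<5$.
\end{proposition}

For bipartite graphs, more than the conjecture is true. Our first main result says that the maximum degree in Theorem \ref{thm:MT} can be replaced by the average degree, with no new exceptions.

\begin{theorem}
\label{thm:main}
Let $d\ge3$ be an integer, and let $G$ be a bipartite graph of average degree at most $d$. Then $R(G)\le\sqrt{d-2}$, unless every component of $G$ is the incidence graph of a projective plane of order $d-1$, in which case $R(G)=\sqrt{d-1}$.
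\end{theorem}

Let $R_{\rm b}(d)$ and $\widehat R_{\rm b}(d)$ be defined like $R(d)$ and $\widehat R(d)$, with the suprema restricted to bipartite graphs.

\begin{corollary}
\label{cor:sup}
{\rm (a)} For every real $d\ge2$ we have $\widehat R_{\rm b}(d)\le\sqrt{\lfloor d\rfloor-1}$. Equality holds if $\lfloor d\rfloor-1$ is a prime power.

{\rm (b)} If $d$ is an integer such that $d-1$ or $d-2$ is a prime power, then $R_{\rm b}(d)=\widehat R_{\rm b}(d)$. In particular, this holds for $3\le d\le15$.
\end{corollary}

Theorem \ref{thm:main} also applies to graphs on surfaces, whose degrees may be arbitrarily large.

\begin{corollary}
\label{cor:surface}
Let $G$ be a connected bipartite graph embedded in the plane, the projective plane, the torus or the Klein bottle. Then $R(G)\le\sqrt2$. If $G$ has no $4$-cycle and is not the Heawood graph, then $R(G)\le1$.
\end{corollary}

The first bound is attained on the torus by the Heawood graph, and the second is attained by the hexagon.

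Our second main result shows that many eigenvalues are small once the average degree stays below $d$. It does not require the graph to be bipartite.

\begin{theorem}
\label{thm:many}
For every integer $d\ge3$ and every $\ve>0$ there is $\delta>0$ such that every graph of order $n$ and average degree at most $d-\ve$ has at least $\delta n$ eigenvalues in $[-\sqrt{d-2},\sqrt{d-2}\,]$.
\end{theorem}

Incidence graphs of projective planes show that $\ve$ cannot be dropped when $d-1$ is a prime power. Our results do not decide Mohar's question, or Conjecture \ref{conj:AJZ} at integer values of $d$, for non-bipartite graphs.

The proof of Theorem \ref{thm:many} uses the idea of \cite{M16}. There one looks for a set of vertices in one bipartite class whose transfer to the other class improves the bound given by interlacing, and the gains from sets that are far apart add up. In \cite{M16} such a set is found near every vertex. This cannot be done here, since a vertex of small degree may be surrounded by vertices of large degree. We show instead that the absence of such sets forces the graph to have many edges. For this we refine a trace inequality of McKee and Yatsyna \cite{MY}.

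\section{Interlacing and critical sets}

Throughout the paper, $d\ge3$ is an integer and $k=d-2$. For a graph $G$, let $t(G)$ be the number of eigenvalues greater than $\sqrt k$, and let $\nu(G)$ be the number of eigenvalues in $[-\sqrt k,\sqrt k\,]$. Both numbers are additive over components. If $G$ is bipartite, then its spectrum is symmetric about $0$. Hence $\nu(G)=n-2t(G)$, and
\begin{equation}
\label{eq:R}
   R(G)\le\sqrt k \quad\text{if and only if}\quad \nu(G)\ge1.
\end{equation}

We use the interlacing theorem in the following form (see, e.g., \cite{GR}).

\begin{theorem}
\label{thm:interlacing}
Let $M'$ be obtained from a real symmetric matrix $M$ by deleting $r$ rows and the corresponding columns. Then $\lambda_i(M)\ge\lambda_i(M')\ge\lambda_{i+r}(M)$ for every index $i$ of an eigenvalue of $M'$.
\end{theorem}

Let $G$ be bipartite with classes $A$ and $B$, and let $N$ be its $A\times B$ biadjacency matrix. Put
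$$
   Q_A=NN^T-kI \qquad\text{and}\qquad Q_B=N^TN-kI.
$$
The diagonal entry of $Q_A$ at a vertex $u$ is $\deg(u)-k$. Its entry at two distinct vertices is the number of their common neighbors. The same holds for $Q_B$. The positive eigenvalues of $G$ are the nonzero singular values of $N$, so each of $Q_A$ and $Q_B$ has exactly $t(G)$ positive eigenvalues. In particular,
\begin{equation}
\label{eq:PD}
   \nu(G)=0 \quad\Longrightarrow\quad |A|=|B| \text{ and both $Q_A$ and $Q_B$ are positive definite.}
\end{equation}

We call a nonempty set $C\subseteq A$ \DEF{critical} if the principal submatrix $Q_A[C]$ is not positive definite. Equivalently, the subgraph $H$ induced on $C$ and its neighbors satisfies $\lambda_{|C|}(H)\le\sqrt k$. For $k=1$, this is the condition used in \cite{M16} to show that $C$ increases the imbalance of the bipartition.

\begin{lemma}
\label{lem:add}
Let $G$ be a bipartite graph with classes $A$ and $B$.

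{\rm (a)} For every $Y\subseteq V(G)$ we have $\nu(G)\ge\nu(G-Y)-|Y|$.

{\rm (b)} Let $C_1,\dots,C_r\subseteq A$ be disjoint critical sets such that vertices in different sets have no common neighbor. Then $\nu(G)\ge r$.
\end{lemma}

\begin{proof}
Interlacing gives $t(G)\le t(G-Y)+|Y|$, and (a) follows from $\nu(G)=n-2t(G)$. In (b), the matrix $Q_A[C_1\cup\dots\cup C_r]$ is block diagonal, and each of its $r$ blocks has a non-positive eigenvalue. By interlacing, $Q_A$ has at least $r$ non-positive eigenvalues. Thus $t(G)\le|A|-r$. Since also $t(G)\le|B|$, we get $\nu(G)\ge r$.
\end{proof}

For a symmetric matrix $Q$, let $\Gamma(Q)$ be the graph on its index set in which distinct $x,y$ are adjacent when $Q_{xy}\ne0$. Let $c(Q)$ be the number of components of $\Gamma(Q)$. Part (a) of the next lemma is the inequality of McKee and Yatsyna \cite{MY}. We include a proof because we need the extra term in (b).

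\begin{lemma}
\label{lem:trace}
Let $Q$ be a positive definite symmetric integer matrix of order $r$.

{\rm (a)} We have $\tr Q\ge2r-c(Q)$.

{\rm (b)} Suppose that $Q_{aa}=1$. Let $v=(Q_{xa})_{x\ne a}$, let $X$ be the support of $v$, and let $Q'=(Q_{xy}-v_xv_y)_{x,y\ne a}$. If exactly $c_X$ components of $\Gamma(Q')$ meet $X$, then
$$
   \tr Q\ge 2r-c(Q)+\|v\|^2-c_X .
$$
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If all diagonal entries are at least 2, then (a) is clear and (b) is void. Suppose that $Q_{aa}=1$. The matrix $Q'$ is a Schur complement of $Q$, so it is positive definite, and its entries are integers.

For $w\notin X\cup\{a\}$, row $w$ of $Q'$ is row $w$ of $Q$ with the zero entry $Q_{wa}$ removed. Hence every component of $\Gamma(Q')$ that avoids $X$ is a component of $\Gamma(Q)$ not containing $a$. This shows that $c(Q')\le c(Q)-1+c_X$. Applying (a) to $Q'$, we obtain
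$$
   \tr Q=1+\|v\|^2+\tr Q'\ge 1+\|v\|^2+2(r-1)-\bigl(c(Q)-1+c_X\bigr),
$$
which is (b). Since $c_X\le|X|\le\|v\|^2$, part (a) follows as well.
\end{proof}

\section{Vertices of small degree}

The main step is to show that, in a graph without small eigenvalues, the vertices of large degree always more than compensate for those of small degree.

\begin{lemma}
\label{lem:small degree}
Let $G$ be a connected bipartite graph with $\nu(G)=0$. If some vertex of $G$ has degree less than $d$, then the average degree of $G$ is greater than $d$.
\end{lemma}

We first derive the results of the introduction from this lemma, and prove the lemma at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $R(G)>\sqrt k$. By (\ref{eq:R}), every component $K$ of $G$ has $\nu(K)=0$. By Lemma \ref{lem:small degree}, each $K$ has average degree at least $d$, with equality only if $K$ is $d$-regular. Since the average degree of $G$ is at most $d$, every component is $d$-regular. By (\ref{eq:R}) and Theorem \ref{thm:MT}, every component is the incidence graph of a projective plane of order $d-1$. Such a graph has the simple eigenvalues $\pm d$, and all its other eigenvalues are $\pm\sqrt{d-1}$. Therefore $R(G)=\sqrt{d-1}$.
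\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:sup} and \ref{cor:surface}]
For Corollary \ref{cor:sup}(a), apply Theorem \ref{thm:main} to the integer $\lfloor d\rfloor+1$. The exceptional graphs do not occur, since their average degree exceeds $d$. A projective plane of order $\lfloor d\rfloor-1$ gives equality.

For (b), suppose first that there is a projective plane of order $d-1$. Then both suprema equal $\sqrt{d-1}$. Otherwise, both are at most $\sqrt{d-2}$ by Theorem \ref{thm:main}. In this case $d-2$ is a prime power, and a plane of order $d-2$ shows that both are equal to $\sqrt{d-2}$.

By Euler's formula, a graph as in Corollary \ref{cor:surface} has average degree at most 4, and at most 3 if it has no 4-cycle. The incidence graph of the plane of order 3 is 4-regular and has no 4-cycle, so it is excluded. Now apply Theorem \ref{thm:main} with $d=4$ and with $d=3$.
\end{proof}

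\begin{proof}[Proof of Theorem \ref{thm:many}]
The bipartite double cover of a graph has the same average degree, and its eigenvalues are those of the graph together with their negatives. So we may assume that $G$ is bipartite. We may also assume that $\ve\le1$.

We begin by fixing constants that depend only on $d$ and $\ve$. Let $L=\lceil4/\ve\rceil$ and $M=\lceil8d^2/\ve\rceil$. For a positive integer $\Delta$, put
$$
   S(\Delta)=2\Delta^2L^2 \qquad\text{and}\qquad T(\Delta)=1+d\,S(\Delta)\bigl(\Delta^2S(\Delta)+1\bigr).
$$
Define the increasing sequence $\Delta_0=M$, $\Delta_{i+1}=\lceil4d\,T(\Delta_i)/\ve\rceil$.

Let $A$ and $B$ be the classes of $G$, where $|A|\ge n/2$. Then $|E(G)|\le(d-\ve)|A|$. By the pigeonhole principle, there is $i\in\{0,\dots,M-1\}$ such that the vertices of $B$ with degree in $(\Delta_i,\Delta_{i+1}]$ are incident with at most $d|A|/M$ edges. Write $\Delta=\Delta_i$, $S=S(\Delta)$ and $T=T(\Delta)$. Let $Y$ be the set of vertices of $B$ with degree greater than $\Delta_{i+1}$. Then
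\begin{equation}
\label{eq:Y}
   |Y|\le\frac{d|A|}{\Delta_{i+1}}\le\frac{\ve|A|}{4T}.
\end{equation}
In what follows, degrees, neighbors, critical sets and the matrix $Q_A$ refer to the graph $G'=G-Y$.

Let $D$ be the set of vertices of $A$ that have degree greater than $\Delta$, or have a neighbor of degree greater than $\Delta$. Then $|D|\le d|A|/\Delta+d|A|/M\le2d|A|/M$, so $d|D|\le\ve|A|/4$. Put $\sigma=\sum_{u\in D}\deg(u)$, and for $P\subseteq A$ let
$$
   w(P)=\sum_{u\in P}(\deg(u)-d)=\tr Q_A[P]-2|P|.
$$
Since $w(A)\le-\ve|A|$ and $w(D)=\sigma-d|D|$, we have
\begin{equation}
\label{eq:upper}
   w(A\setminus D)\le-\tfrac34\ve|A|-\sigma .
\end{equation}

The graph $\Gamma=\Gamma(Q_A[A\setminus D])$ has maximum degree at most $\Delta^2$. We partition its vertex set into connected sets, called \DEF{pieces}. A component with fewer than $L$ vertices forms a single \DEF{small} piece. In any other component, take a maximal family of disjoint connected sets of size $L$. Each component of what remains has fewer than $L$ vertices and is adjacent to a member of the family, and we add it to one such member. The resulting \DEF{large} pieces have between $L$ and $L+\Delta^2L^2\le S$ vertices.

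Let $b$ be the number of critical pieces. Each of them satisfies $w(P)\ge-dS$. Every other piece satisfies $w(P)\ge-1$, by Lemma \ref{lem:trace}(a). We bound the number of non-critical pieces with $w(P)=-1$, which are of three kinds.
\begin{enumerate}
\item[(i)] Large pieces. There are at most $|A|/L\le\ve|A|/4$ of them.
\item[(ii)] Small pieces containing a vertex that has a common neighbor with a vertex of $D$. At most $\sigma$ vertices of $B$ have a neighbor in $D$, and each of these has neighbors in at most one component of $\Gamma$. So there are at most $\sigma$ such pieces.
\item[(iii)] The remaining small pieces; let $c$ be their number. Such a piece $P$, together with its neighbors, forms a component $K$ of $G'$ with $d|P|-1$ edges. If $\nu(K)=0$, then $K$ has $2|P|$ vertices by (\ref{eq:PD}), so its average degree is less than $d$. This contradicts Lemma \ref{lem:small degree}. Hence $\nu(K)\ge1$, and consequently $\nu(G')\ge c$.
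\end{enumerate}
Summing over all pieces gives $w(A\setminus D)\ge-dSb-\ve|A|/4-\sigma-c$. Together with (\ref{eq:upper}), this yields
\begin{equation}
\label{eq:bc}
   c+dSb\ge\tfrac12\ve|A|.
\end{equation}

Each piece is adjacent in $\Gamma$ to at most $\Delta^2S$ other pieces. So at least $b/(\Delta^2S+1)$ of the critical pieces are pairwise non-adjacent, and Lemma \ref{lem:add}(b) gives $b\le(\Delta^2S+1)\,\nu(G')$. Since also $c\le\nu(G')$, inequality (\ref{eq:bc}) shows that $\nu(G')\ge\ve|A|/(2T)$. Finally, by Lemma \ref{lem:add}(a) and (\ref{eq:Y}),
$$
   \nu(G)\ge\nu(G')-|Y|\ge\frac{\ve|A|}{4T}\ge\frac{\ve}{8\,T(\Delta_M)}\,n.
$$
This proves the theorem with $\delta=\ve/(8\,T(\Delta_M))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small degree}]
Let $A$ and $B$ be the classes of $G$, named so that $A$ contains a vertex $a$ of degree less than $d$. By (\ref{eq:PD}), we have $|A|=|B|$, and both $Q_A$ and $Q_B$ are positive definite. We call the vertices of $A$ \DEF{points} and those of $B$ \DEF{lines}, and say that a line contains the points adjacent to it. A line is \DEF{short} if it contains exactly $k+1$ points.

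Suppose, for a contradiction, that the average degree of $G$ is at most $d$. Then
\begin{equation}
\label{eq:tr}
   \tr Q_A=|E(G)|-k|A|\le2|A|.
\end{equation}
We shall find a point that lies on two short lines, which the first claim forbids.

\medskip

\emph{Claim 1. {\rm(i)} Every vertex has degree at least $k+1$. {\rm(ii)} No point lies on two short lines. {\rm(iii)} Two lines with at most $k+2$ points each have at most one common point.}
The diagonal entries of $Q_A$ and $Q_B$ are positive, which gives (i). If (ii) or (iii) failed, then the two lines would give a $2\times2$ principal submatrix of $Q_B$ with non-positive determinant.

\medskip

By Claim 1(i), the point $a$ has degree exactly $k+1$, so $(Q_A)_{aa}=1$. Let $b_1,\dots,b_{k+1}$ be the lines through $a$, and let $X_i$ be the set of points on $b_i$ other than $a$. We call the sets $X_i$ \DEF{classes}. Define $v$, $X$, $Q'$ and $c_X$ as in Lemma \ref{lem:trace}(b), with $Q=Q_A$. Thus $X=X_1\cup\dots\cup X_{k+1}$. We say that two distinct points of $X$ form a \DEF{linked} pair if they lie in the same component of $\Gamma(Q')$.

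\medskip

\emph{Claim 2. We have $v_x=1$ for all $x\in X$, the classes are disjoint, and $|X|\ge3$. There is at most one linked pair.}
Since $G$ is connected, $c(Q_A)=1$. Lemma \ref{lem:trace}(b) and (\ref{eq:tr}) give $\|v\|^2\le c_X+1\le|X|+1$. An entry $v_x\ge2$ would give $\|v\|^2\ge|X|+3$. So $v_x=1$ for every $x\in X$, which means that $x$ lies on exactly one line through $a$. It follows that $c_X\ge|X|-1$, so at most one pair is linked. By Claim 1(i) and (ii), every class has at least $k$ points, and at most one class has exactly $k$ points. Hence $|X|\ge k(k+1)+k\ge3$.

\medskip

A \DEF{transversal} is a line that contains two points of $X$ which are not linked and belong to different classes. By Claim 2, none of $b_1,\dots,b_{k+1}$ is a transversal, so no transversal contains $a$.

\medskip

\emph{Claim 3. Two distinct points of $X$ that are not linked lie on exactly one common line. All points of a transversal belong to $X$.}
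If $x,y\in X$ are not linked, then $0=Q'_{xy}=(Q_A)_{xy}-1$, which is the first statement. Now let $x,y\in X$ be two points of a transversal that are not linked, and suppose that it contains a point $z\notin X$. Then $z\ne a$ and $v_z=0$. Hence $Q'_{zx}=(Q_A)_{zx}>0$ and $Q'_{zy}=(Q_A)_{zy}>0$. So $x$ and $y$ are linked, a contradiction.

\medskip

A transversal is \DEF{crowded} if it contains two points of the same class.

\medskip

\emph{Claim 4. A transversal that is not crowded is short. A crowded transversal contains the linked pair, and this pair lies in a class with at least three points.}
There are $k+1$ classes, so the first statement follows from Claim 3 and Claim 1(i). Let a transversal $f$ contain two points of $X_i$. These points lie on both $f$ and $b_i$, so they are linked by Claim 3. Since there is only one linked pair, $f$ has exactly two points in $X_i$ and at most one point in each other class. Thus $f$ has at most $k+2$ points. By Claim 1(iii), the line $b_i$ has at least $k+3$ points, and so $|X_i|\ge k+2\ge3$.

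\medskip

\emph{Claim 5. There is a point $x\in X$ that belongs to no linked pair and lies on no crowded transversal.}
If no transversal is crowded, this follows from Claim 2. Otherwise, let $\{p,p'\}\subset X_i$ be the linked pair. By Claim 4, we can choose $x\in X_i\setminus\{p,p'\}$. A crowded transversal through $x$ would contain $p$. Then $x$ and $p$, which are not linked, would lie on this transversal as well as on $b_i$. This contradicts Claim 3.

\medskip

Let $x$ be as in Claim 5. By Claim 4, all transversals through $x$ are short, so by Claim 1(ii) there is at most one of them. Since $k+1\ge2$, there is a class $X_j$ that does not contain $x$. By Claim 3, every point of $X_j$ lies on a transversal through $x$. Hence there is exactly one transversal $f$ through $x$, and it contains all of $X_j$. As $f$ is not crowded, $X_j$ consists of a single point $y$. The line $b_j$ therefore has only two points, and it is short by Claim 1(i). Now $y$ lies on the two distinct short lines $f$ and $b_j$. This contradicts Claim 1(ii), and the lemma is proved.
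\end{proof}

\appendix

\section{A counterexample and its eigenvalues}

The example combines a dense graph, in which $-2$ accounts for more than half of the spectrum, with a sparse graph in which it accounts for slightly less than half.

\begin{proof}[Proof of Proposition \ref{prop:false}]
Let $G$ be the disjoint union of the Petersen graph and the Cartesian product $K_4\,\Box\,K_4$. We write multiplicities as exponents.

The Petersen graph has 10 vertices, 15 edges and spectrum $3^1,1^5,(-2)^4$ (see \cite{GR}). The graph $K_4\,\Box\,K_4$ has 16 vertices and 48 edges. Its eigenvalues are the sums of two eigenvalues of $K_4$, so its spectrum is $6^1,2^6,(-2)^9$.

Thus $G$ has 26 vertices, average degree $126/26=63/13$, and spectrum
$$
   6^1,\ 3^1,\ 2^6,\ 1^5,\ (-2)^{13}.
$$
Its median eigenvalues are $\lambda_{13}(G)=1$ and $\lambda_{14}(G)=-2$. Hence $R(G)=2$, which exceeds $\sqrt{d-1}$ whenever $\frac{63}{13}\le d<5$.
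\end{proof}

\end{document}
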